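\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\ha}{\mathcal{A}}
\newcommand{\hb}{\mathcal{B}}
\newcommand{\hf}{\mathcal{F}}
\newcommand{\hg}{\mathcal{G}}
\newcommand{\Ex}{\mathbb{E}}

\title{On the Number of Intersection Sizes in 3-Chromatic Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Lov\'asz asked how many different sizes must occur among the pairwise intersections of the edges of a $3$-chromatic intersecting $k$-uniform hypergraph. We show that the answer is $k^{1-o(1)}$. More precisely, there are always $\Omega(k/\log k)$ sizes, which improves the bound $\Omega(k^{1/2}/\log k)$ of Buci\'c, Glock and Sudakov. More generally, a $k$-uniform hypergraph with matching number $s$ that is not $2$-colorable has $\Omega(k/(s\log k))$ intersection sizes. For every $s\leq k$ this is best possible up to the logarithmic factor.
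\end{abstract}

\section{Introduction}
This paper is about the intersections of edges in hypergraphs that cannot be colored with two colors. Let $V$ be a finite set, let $k\geq 2$ and let $\hh\subset\binom{V}{k}$ be a $k$-graph. We call $\hh$ {\it $2$-colorable} if $V$ can be split into two parts, neither of which contains an edge, and {\it intersecting} if every two of its edges meet. Three colors always suffice for an intersecting $k$-graph: use two of them on one edge and the third everywhere else. Thus an intersecting $k$-graph that is not $2$-colorable is {\it $3$-chromatic}.

The {\it intersection spectrum} of $\hh$ is the set
\[
I(\hh)=\{|E\cap F|\colon E,F\in\hh,\ E\neq F\}.
\]
Our problem is to estimate $\sigma(k)$, the minimum of $|I(\hh)|$ over all $3$-chromatic intersecting $k$-graphs.

This question comes from the paper in which Erd\H{o}s and Lov\'asz introduced the Local Lemma. They showed that $\sigma(k)\geq 3$ for large $k$ and expected much more.

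\vspace{5pt}
{\bf\noindent Erd\H{o}s--Lov\'asz Problem \cite{EL}.} How large is $\sigma(k)$? In particular, does it tend to infinity with $k$?
\vspace{5pt}

The complete $k$-graph on $2k-1$ vertices gives $\sigma(k)\leq k-1$. When $k$ is a power of $3$, all intersections in the iterated Fano plane have odd size, and so $\sigma(k)\leq (k-1)/2$. In the other direction, the spectrum must contain a large number.

\begin{thm}[\cite{EL}]\label{thm:EL}
If $\hh$ is a $3$-chromatic intersecting $k$-graph, then $\max I(\hh)=\Omega(k/\log k)$.
\end{thm}

The bound $\sigma(k)\geq 3$ was not improved for more than forty years. Then Buci\'c, Glock and Sudakov combined Ramsey type arguments with a density increment to show that $\sigma(k)$ does tend to infinity.

\begin{thm}[\cite{BGS}]\label{thm:BGS}
$\sigma(k)=\Omega(k^{1/2}/\log k)$.
\end{thm}

To our knowledge this is the best lower bound so far. It places the exponent of $\sigma(k)$ between $1/2$ and $1$. Our main result shows that the exponent is $1$. All logarithms are natural unless a base is given.

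\begin{thm}\label{thm:main}
For every $k\geq 2$,
\[
\sigma(k)\geq \frac{k}{60\log k}.
\]
In particular, $\sigma(k)=k^{1-o(1)}$.
\end{thm}

Write $\nu(\hh)$ for the {\it matching number} of $\hh$, the largest size of a collection of pairwise disjoint edges. Theorem \ref{thm:main} is the case $s=1$ of the following statement.

\begin{thm}\label{thm:main-2}
Let $k\geq 2$ and $s\geq 1$ be integers and let $\hh$ be a $k$-graph such that
\begin{itemize}
\item[(i)] $\hh$ is not $2$-colorable, and
\item[(ii)] $\nu(\hh)\leq s$.
\end{itemize}
Then
\[
|I(\hh)|\geq \frac{k}{60s\log k}.
\]
\end{thm}

The dependence on $s$ cannot be improved.

\begin{prop}\label{prop:sharp}
For all $k\geq 2$ and $1\leq s\leq k$ there is a $k$-graph $\hh$ satisfying (i) and (ii) with $|I(\hh)|\leq 2\lceil k/s\rceil+2$.
\end{prop}

We deduce Theorem \ref{thm:main-2} from a result that holds for all $k$-graphs of small matching number. Its proof is a randomized form of the resilience and branching argument that Frankl, Nie and Wang \cite{FNW} applied to matchings in random hypergraphs. A {\it $p$-random subset} of $V$ contains each vertex independently with probability $p$.

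\begin{thm}\label{thm:kernel}
Let $s\geq 1$, let $\hh\subset\binom{V}{k}$ satisfy $\nu(\hh)\leq s$, and let $X$ be a $\frac{1}{5s}$-random subset of $V$. Then there is a set $U\subset V$, not depending on $X$, such that $|U|\leq k(40ks)^5$ and
\begin{align}\label{ineq-kernel}
\Pr\left(\mbox{there exists $E\in\hh$ with }E\cap U\subset X\right)\leq \frac12.
\end{align}
\end{thm}

What matters here is that $U$ has polynomial size. For $s=1$, inequality \eqref{ineq-kernel} would be immediate if the traces $E\cap U$ formed an intersecting family, but that may require exponentially many vertices. To see this, for every partition of a fixed $(2k-2)$-set into two $(k-1)$-sets $A,B$ take a new vertex $x$ and the edges $A\cup\{x\}$, $B\cup\{x\}$ (cf.\ \cite{EL}). The traces of this intersecting $k$-graph are intersecting only if $U$ contains all $\frac12\binom{2k-2}{k-1}$ new vertices.

We do not prove that $\sigma(k)$ is linear in $k$, and this remains open. Our last result determines the exact order of magnitude in a wider class, where the logarithm turns out to be necessary. A {\it cover} of $\hh$ is a set meeting every edge. It is {\it minimal} if none of its proper subsets is a cover.

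\begin{thm}\label{thm:main-3}
Let $k,\ell$ be integers with $16\leq k\leq \ell\leq 2^k$. Let $\sigma^*(k,\ell)$ be the minimum of $|I(\hh)|$ over all $k$-graphs $\hh$ such that
\begin{itemize}
\item[(i)] a $\frac12$-random set of vertices contains an edge with probability at least $\frac12$, and
\item[(ii)] every minimal cover of $\hh$ has at most $\ell$ vertices.
\end{itemize}
Then
\[
\frac{k}{34\log \ell}\leq \sigma^*(k,\ell)\leq \frac{7k}{\log \ell}.
\]
\end{thm}

Note that a $3$-chromatic intersecting $k$-graph satisfies both conditions with $\ell=k$. Indeed, every set or its complement contains an edge, which gives (i). For the same reason every cover contains an edge. That edge is itself a cover, which gives (ii). Hence Theorem \ref{thm:main-3} yields a second proof of Theorem \ref{thm:main} (which is trivial for $k<16$). It also shows that a linear bound cannot follow from these two properties alone.

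For $U\subset V$ we use the notation
\[
\hh[U]=\{E\in\hh\colon E\subset U\},\qquad \hh-U=\{E\in\hh\colon E\cap U=\emptyset\}.
\]

\section{A classical estimate and the plan of the proof}

We need the Ray-Chaudhuri--Wilson inequality.

\begin{thm}[\cite{RW}]\label{thm:RW}
If $\hf$ is a $k$-graph on $n$ vertices and $|I(\hf)|=r$, then $|\hf|\leq\binom{n}{r}$.
\end{thm}

Following \cite{FNW} (see also \cite{Frankl}), call $\hh$ {\it $t$-resilient} if $\nu(\hh-T)=\nu(\hh)$ whenever $|T|\leq t$. In such a hypergraph any $t$ or fewer vertices are avoided by a maximum matching, and every edge meets that matching. Branching $t+1$ times over the vertices of these matchings gives the next lemma.

\begin{lem}[{\cite[Lemma 4.2]{FNW}}]\label{lem-branch}
If $\hh$ is a $t$-resilient $k$-graph with $\nu(\hh)=s$, then there is a family $\hb$ of at most $(ks)^{t+1}$ sets of size $t+1$ such that every edge of $\hh$ contains a member of $\hb$.
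\end{lem}

For $s=1$ this argument goes back to \cite{EL}, and it proves Theorem \ref{thm:EL}. A $3$-chromatic intersecting $k$-graph is $(k-1)$-resilient, since the complement of a set of fewer than $k$ vertices must contain an edge. It has at least $2^{k-1}$ edges, as otherwise a random $2$-coloring would be proper with positive probability. So if $k^{t+1}<2^{k-1}$, then two edges contain the same member of $\hb$.

How can we get many intersection sizes rather than one large one? Since there are exponentially many edges, Theorem \ref{thm:RW} would suffice if $V$ had polynomial size. In general $V$ is far too large, so we look for a small set $U$ such that $\hh[U]$ is still resilient. We ask for resilience against the deletion of a {\it random} set, which may contain a positive proportion of $U$.

\begin{lem}\label{lem-count}
Let $\hh$ be a $k$-graph on $V$, let $U\subset V$ and let $X$ be a $p$-random subset of $V$, where $0<p<1$. If $U\setminus X$ contains an edge with probability at least $\gamma>0$, then
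\[
|U|^{|I(\hh)|}\geq \gamma(1-p)^{-k}.
\]
\end{lem}
\begin{proof}
The union bound gives $\gamma\leq |\hh[U]|(1-p)^k$. By Theorem \ref{thm:RW} and $I(\hh[U])\subset I(\hh)$ we have $|\hh[U]|\leq |U|^{|I(\hh)|}$.
\end{proof}

We build $U$ in stages. If $U\setminus X$ contains no edge and $\hh$ is not $2$-colorable, then some edge avoids $U\setminus X$. As in the proof of Lemma \ref{lem-branch}, we would like to continue with the vertices of this edge. Doing so for every $X$ would add exponentially many vertices. We therefore prune the process, and add only the vertices that are used with probability at least $(40ks)^{-4}$.

To justify the pruning we must show that the edges chosen for two disjoint random sets seldom meet in a discarded vertex. This follows from the next lemma, a hypercontractive inequality of the kind studied in \cite{Bonami,AG}. The use of such inequalities to discard unimportant coordinates is due to Kahn, Kalai and Linial \cite{KKL} and Friedgut \cite{Friedgut}; see \cite{DF} for intersecting families. We include a proof, which is the usual induction for Bonami's lemma (see \cite[Chapter 9]{OD}).

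\begin{lem}\label{lem-hyper}
Let $0<\alpha\leq \frac15$ and $0<\beta\leq\frac12$. Form disjoint sets $X,Y\subset V$ by placing each vertex, independently, in $X$ with probability $\alpha$, in $Y$ with probability $\beta$, and in neither otherwise. Then for every $g\colon 2^V\to\mathbb{R}$,
\begin{align}\label{ineq-hyper}
\Ex\left[\left(\Ex[g(Y)\mid X]\right)^4\right]\leq \left(\Ex\left[g(Y)^2\right]\right)^2.
\end{align}
Consequently, for all $\ha,\hb\subset 2^V$,
\begin{align}\label{ineq-events}
\Pr(X\in\ha,\ Y\in\hb)\leq \Pr(X\in\ha)^{3/4}\Pr(Y\in\hb)^{1/2}.
\end{align}
\end{lem}

\begin{proof}
First let $\alpha=\frac15$ and $\beta=\frac12$. We prove \eqref{ineq-hyper} by induction on $|V|$, the case $V=\emptyset$ being trivial. Fix $v\in V$ and put $X'=X\setminus\{v\}$, $Y'=Y\setminus\{v\}$. Let $\chi=1$ if $v\in Y$ and $\chi=-1$ otherwise, and write $g(Y)=g_0(Y')+\chi g_1(Y')$. Since $\chi$ has mean zero and is independent of $Y'$,
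\[
\Ex[g(Y)^2]=\Ex[g_0(Y')^2]+\Ex[g_1(Y')^2].
\]
Moreover $\Ex[g(Y)\mid X]=a+\xi b$, where $a=\Ex[g_0(Y')\mid X']$, $b=\Ex[g_1(Y')\mid X']$ and $\xi=\Ex[\chi\mid X]$. We have $\xi=-1$ if $v\in X$. If $v\notin X$, then $v\in Y$ with conditional probability $\frac58$, so $\xi=\frac14$. Hence $\xi$ is independent of $(a,b)$ and
\[
\Ex[\xi]=0,\qquad \Ex[\xi^2]=\frac14,\qquad \Ex[\xi^3]=-\frac{3}{16},\qquad \Ex[\xi^4]=\frac{13}{64}.
\]
It follows that
\begin{align*}
\Ex\left[(a+\xi b)^4\mid X'\right]&=a^4+\frac32a^2b^2-\frac34ab^3+\frac{13}{64}b^4\\
&=(a^2+b^2)^2-\frac{b^2}{2}\left(a+\frac{3b}{4}\right)^2-\frac{33}{64}b^4\leq (a^2+b^2)^2.
\end{align*}
By the Cauchy--Schwarz inequality and the induction hypothesis,
\[
\Ex\left[(a^2+b^2)^2\right]\leq\left(\sqrt{\Ex[a^4]}+\sqrt{\Ex[b^4]}\right)^2\leq \left(\Ex[g_0(Y')^2]+\Ex[g_1(Y')^2]\right)^2,
\]
which completes the induction.

For general $\alpha,\beta$ take a pair $(X^*,Y^*)$ with parameters $\frac15,\frac12$. Obtain $X$ by keeping each vertex of $X^*$ with probability $5\alpha$, and $Y$ by keeping each vertex of $Y^*$ with probability $2\beta$, all independently. Put $g^*(Y^*)=\Ex[g(Y)\mid Y^*]$ and $h=\Ex[g^*(Y^*)\mid X^*]$. Then $\Ex[g(Y)\mid X]=\Ex[h\mid X]$. Jensen's inequality and the case already proved give
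\[
\Ex\left[(\Ex[h\mid X])^4\right]\leq \Ex[h^4]\leq\left(\Ex[g^*(Y^*)^2]\right)^2\leq\left(\Ex[g(Y)^2]\right)^2.
\]
This proves \eqref{ineq-hyper}. Finally, by H\"older's inequality,
\[
\Pr(X\in\ha,\ Y\in\hb)\leq \Pr(X\in\ha)^{3/4}\left(\Ex\left[\Pr(Y\in\hb\mid X)^4\right]\right)^{1/4}.
\]
Applying \eqref{ineq-hyper} to the indicator function of $\hb$ we obtain \eqref{ineq-events}.
\end{proof}

In Section \ref{sec:kernel} we show that the pruned process must succeed within $40ks$ stages, because otherwise the edges chosen along the way would include $s+1$ pairwise disjoint ones.

\section{Proof of Theorem \ref{thm:kernel}}\label{sec:kernel}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Put
\[
m=5s,\qquad R=8km=40ks,
\]
so that $X$ is a $\frac1m$-random subset of $V$. We define sets $\emptyset=U_1\subset U_2\subset\ldots\subset U_{R+1}$ in $R$ stages.

At the $i$th stage $U_i$ is known. For every $S\subset V$ fix an edge $E_i(S)\in\hh$ that avoids $U_i\setminus S$, and put $E_i(S)=\emptyset$ if there is no such edge. In both cases
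\begin{align}\label{ineq-3-1}
E_i(S)\cap U_i\subset S.
\end{align}
For $v\in V$ let $d_i(v)=\Pr(v\in E_i(X))$. Since $|E_i(X)|\leq k$,
\begin{align}\label{ineq-3-2}
\sum_{v\in V}d_i(v)\leq k.
\end{align}
Define
\[
P_i=\{v\in V\setminus U_i\colon d_i(v)\geq R^{-4}\},\qquad U_{i+1}=U_i\cup P_i.
\]
The sets $P_1,\ldots,P_R$ are not random, and they are pairwise disjoint. By \eqref{ineq-3-2} we have $|P_i|\leq kR^4$, so each $U_i$ has at most $kR^5=k(40ks)^5$ vertices.

It remains to show that one of $U_1,\ldots,U_R$ satisfies \eqref{ineq-kernel}. Suppose not. Then
\begin{align}\label{ineq-3-3}
\Pr(E_i(X)\neq\emptyset)>\frac12\quad\mbox{ for }i=1,2,\ldots,R.
\end{align}
Color the vertices independently and uniformly with $m$ colors, and let $X_1,\ldots,X_m$ be the color classes. Each of them has the same distribution as $X$. Choose stages $i_1,\ldots,i_m\in\{1,\ldots,R\}$ uniformly, independently of each other and of the coloring. Set
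\[
F_a=E_{i_a}(X_a),\qquad a=1,2,\ldots,m.
\]

\begin{claim}\label{claim-3.1}
If $a\neq b$, then $\Pr(F_a\cap F_b\neq\emptyset)\leq\frac{1}{2m}$.
\end{claim}

\begin{proof}
As $X_a\cap X_b=\emptyset$, a common vertex of $F_a$ and $F_b$ lies outside $X_a$ or outside $X_b$. By symmetry,
\begin{align}\label{ineq-3-4}
\Pr(F_a\cap F_b\neq\emptyset)\leq 2\Pr\left((F_a\cap F_b)\setminus X_a\neq\emptyset\right).
\end{align}
Let $v\in (F_a\cap F_b)\setminus X_a$. By \eqref{ineq-3-1} we have $v\notin U_{i_a}$. Hence either $v\in P_{i_a}$ or $d_{i_a}(v)<R^{-4}$. We treat the two possibilities in turn.

The set $F_b$ meets at most $k$ of the disjoint sets $P_1,\ldots,P_R$, and $i_a$ is independent of $F_b$. Therefore
\begin{align}\label{ineq-3-5}
\Pr(F_b\cap P_{i_a}\neq\emptyset)\leq\frac kR.
\end{align}

For the second possibility, condition on $i_a=i$ and $i_b=j$, and let $W=\{v\in V\colon d_i(v)<R^{-4}\}$. The pair $(X_a,X_b)$ is distributed as in Lemma \ref{lem-hyper} with $\alpha=\beta=\frac1m\leq\frac15$. Thus \eqref{ineq-events} gives, for every $v\in V$,
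\[
\Pr\left(v\in E_i(X_a),\ v\in E_j(X_b)\right)\leq d_i(v)^{3/4}d_j(v)^{1/2}.
\]
By the union bound, the Cauchy--Schwarz inequality and \eqref{ineq-3-2},
\begin{align}\label{ineq-3-6}
\Pr\left(E_i(X_a)\cap E_j(X_b)\cap W\neq\emptyset\right)\leq \sum_{v\in W}d_i(v)^{3/4}d_j(v)^{1/2}\leq\frac1R\sum_{v\in V}\sqrt{d_i(v)d_j(v)}\leq\frac kR.
\end{align}
This holds for all $i$ and $j$, equal or not. Combining \eqref{ineq-3-4}, \eqref{ineq-3-5} and \eqref{ineq-3-6}, we get $\Pr(F_a\cap F_b\neq\emptyset)\leq 4k/R=1/(2m)$.
\end{proof}

Let $N_1$ be the number of indices $a$ with $F_a\neq\emptyset$, and let $N_2$ be the number of pairs $a<b$ with $F_a\cap F_b\neq\emptyset$. Discard one index from each such pair. The nonempty sets $F_a$ that remain are pairwise disjoint edges of $\hh$, so $N_1-N_2\leq s$ always. On the other hand, \eqref{ineq-3-3} and Claim \ref{claim-3.1} imply
\[
\Ex[N_1-N_2]>\frac m2-\binom m2\frac{1}{2m}>\frac m4>s,
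\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main-2} and Proposition \ref{prop:sharp}}

We now combine Theorem \ref{thm:kernel} with Lemma \ref{lem-count}. Recall that the case $s=1$ gives Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:main-2}]
Let $r=|I(\hh)|$. A $k$-graph with at most one edge is $2$-colorable, so $r\geq 1$. We may therefore assume that $k>60s\log k$, and in particular $k>40s$.

Let $X$ be a $\frac1{5s}$-random subset of $V$ and let $U$ be given by Theorem \ref{thm:kernel}. Then
\[
|U|\leq k(40ks)^5\leq k^{11}.
\]
Consider the partition of $V$ into $U\setminus X$ and its complement. An edge $E$ lies in the complement if and only if $E\cap U\subset X$. By \eqref{ineq-kernel}, with probability at least $\frac12$ there is no such edge. In that event $U\setminus X$ contains an edge, because $\hh$ is not $2$-colorable. Lemma \ref{lem-count} now yields
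\[
e^{k/(5s)}\leq\left(1-\frac1{5s}\right)^{-k}\leq 2|U|^r\leq 2k^{11r}\leq k^{12r}.
\]
Taking logarithms we obtain $r\geq k/(60s\log k)$.
\end{proof}

For the construction we use the fact that for every $h\geq 1$ there is an $h$-graph that is not $2$-colorable and in which any two edges share at most one vertex \cite{EH,EL}. For $h=1$ a single edge will do.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For $s=1$ take the complete $k$-graph on $2k-1$ vertices. Let $s\geq 2$ and $t=\lceil k/s\rceil$, so that $1\leq t\leq k-1$. Let $\hg$ be a $(k-t)$-graph as above, and let $Z$ be a set of $k+t-1$ new vertices. Define
\[
\hh=\binom Zk\cup\left\{T\cup G\colon T\in\binom Zt,\ G\in\hg\right\}.
\]

Take any $2$-coloring of the vertices. If some color appears $k$ times on $Z$, then $\binom Zk$ has a monochromatic edge. Otherwise both colors appear at least $t$ times on $Z$, and a monochromatic edge of $\hg$ extends to a monochromatic edge of $\hh$. Thus $\hh$ is not $2$-colorable. Every edge has at least $t$ vertices in $Z$, whence
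\[
\nu(\hh)\leq\left\lfloor\frac{k+t-1}{t}\right\rfloor=\left\lceil\frac kt\right\rceil\leq s.
\]

Two edges share at least $k-t$ vertices if both lie in $Z$ or both are built from the same $G\in\hg$. Any other two edges share at most $t$ vertices in $Z$ and at most one vertex outside $Z$. Hence
\[
I(\hh)\subset\{0,1,\ldots,t+1\}\cup\{k-t,\ldots,k-1\},
\]
and $|I(\hh)|\leq 2t+2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main-3}}

When the minimal covers are small, a single stage of the process of Section \ref{sec:kernel} is enough. The matching construction is a product of copies of the tribes example of Ben-Or and Linial \cite{BL}.

\begin{proof}[Proof of Theorem \ref{thm:main-3}]
Let $\hh$ satisfy (i) and (ii) and put $r=|I(\hh)|$. By (i) there are at least two edges, so $r\geq 1$. For $S\subset V$ fix an edge $E(S)\subset S$, and put $E(S)=\emptyset$ if $S$ contains no edge. Let $(X,Y)$ be as in Lemma \ref{lem-hyper} with $\alpha=\frac15$ and $\beta=\frac12$. Define
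\[
d(v)=\Pr(v\in E(Y)),\qquad d_X(v)=\Pr(v\in E(Y)\mid X),\qquad \phi(X)=\Pr(E(Y)\neq\emptyset\mid X).
\]
Then $\sum_v d(v)\leq k$, and $\Ex[\phi(X)]\geq\frac12$ by (i). Let
\[
\theta=\frac{1}{256k\ell^3},\qquad U=\{v\in V\colon d(v)\geq\theta\}.
\]
Clearly $|U|\leq k/\theta\leq 256\ell^5$. Applying \eqref{ineq-hyper} to the indicator function of the event $v\in E(Y)$ for each $v\notin U$, we get
\begin{align}\label{ineq-5-1}
\Ex\left[\sum_{v\notin U}d_X(v)^4\right]\leq\sum_{v\notin U}d(v)^2\leq k\theta=\frac{1}{256\ell^3}.
\end{align}

Call $X$ {\it bad} if $U\setminus X$ contains no edge. For a bad $X$ the complement of $U\setminus X$ is a cover. By (ii) it contains a cover $T$ with $|T|\leq\ell$, which we choose depending on $X$ only. Since $T\cap U\subset X$ and $X\cap Y=\emptyset$, every edge contained in $Y$ meets $T\setminus U$. By the union bound and H\"older's inequality, every bad $X$ satisfies
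\begin{align}\label{ineq-5-2}
\phi(X)\leq\sum_{v\in T\setminus U}d_X(v)\leq\ell^{3/4}\left(\sum_{v\notin U}d_X(v)^4\right)^{1/4}.
\end{align}
By \eqref{ineq-5-1} and Jensen's inequality, the right hand side of \eqref{ineq-5-2} has expectation at most $\frac14$. Since $\phi\leq 1$, it follows that
\[
\frac12\leq\Ex[\phi(X)]\leq\Pr(X\mbox{ is not bad})+\frac14.
\]
Thus Lemma \ref{lem-count} applies with $p=\frac15$ and $\gamma=\frac14$. Using $r\geq 1$ and $\ell\geq 16$, we obtain
\[
\left(\frac54\right)^k\leq 4|U|^r\leq(1024\ell^5)^r\leq\ell^{15r/2}.
\]
As $\frac{2}{15}\log\frac54>\frac1{34}$, the lower bound follows.

For the upper bound put $w=\lfloor\frac12\log_2\ell\rfloor$. Then $2\leq w\leq k/2$ and $w\geq\frac13\log_2\ell$. Write $k=qw+w'$ with $0\leq w'<w$, so that $q\geq 2$. Take $q$ groups, each consisting of $\ell$ blocks of size $w$. If $w'>0$, take one more group consisting of $\ell$ blocks of size $w'$. All the blocks are pairwise disjoint. Let $\hh$ be the $k$-graph whose edges are the unions of one block from each group.

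A set is a cover of $\hh$ if and only if it meets all the blocks of some group. Hence every minimal cover has exactly $\ell$ vertices, and (ii) holds. The probability that a $\frac12$-random set contains no edge is at most
\[
k(1-2^{-w})^\ell\leq ke^{-\sqrt\ell}\leq ke^{-\sqrt k}<\frac12,
\]
so (i) holds as well. Finally, every intersection size has the form $jw$ or $jw+w'$ with $0\leq j\leq q$. Therefore
\[
|I(\hh)|\leq 2(q+1)\leq 3q\leq\frac{9k}{\log_2\ell}\leq\frac{7k}{\log\ell},
\]
as required.
\end{proof}

\end{document}
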